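\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Inverse eigenvalue problems for Sturm--Liouville equations with arbitrary real polynomials of the spectral parameter in both boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

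\begin{abstract}
We study Sturm--Liouville problems with a real potential, square integrable or distributional, and with arbitrary real polynomials of the spectral parameter in both boundary conditions. No sign condition is imposed, so eigenvalues may be non-real or multiple and norming constants may be negative. We give necessary and sufficient conditions for the existence of a problem with prescribed
\begin{enumerate}[1)]
\item eigenvalues and norming constants;
\item two spectra;
\item single spectrum.
\end{enumerate}
In the first case the conditions are the usual asymptotics and one equality of integers: the number of negative squares of the data must equal the total number of negative eigenvalues of two finite Hankel matrices formed from the data.
\end{abstract}

\section{Introduction}

Our subject is the equation
\begin{equation}\label{eq:SL}
 -y''+q(x)y=\lambda y,\qquad x\in[0,\pi],
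\end{equation}
together with the boundary conditions
\begin{equation}\label{eq:bc}
 f_\dn(\lambda)y^{[1]}(0)+f_\up(\lambda)y(0)=0,\qquad
 F_\dn(\lambda)y^{[1]}(\pi)-F_\up(\lambda)y(\pi)=0.
\end{equation}
Here $(f_\up,f_\dn)$ and $(F_\up,F_\dn)$ are arbitrary pairs of coprime real polynomials. The potential is $q=\sigma'$ with real $\sigma\in\mathscr L_2(0,\pi)$, and as in \cite{SS} equation \eqref{eq:SL} means
\begin{equation}\label{eq:system}
 y'=y^{[1]}+\sigma y,\qquad (y^{[1]})'=-\sigma y^{[1]}-(\sigma^2+\lambda)y.
\end{equation}
We put $f=f_\up/f_\dn$ and $F=F_\up/F_\dn$, the value $\infty$ standing for the Dirichlet condition, and write $\PP(\sigma,f,F)$ for the problem. For real $c$ we identify it with $\PP(\sigma+c,f+c,F-c)$, which has the same equation and boundary conditions. Every such problem is said to be of \emph{class $0$}, and those with $q\in\mathscr L_2(0,\pi)$ are also of \emph{class $1$}. In class $1$ one may replace $y^{[1]}$ by $y'$ in \eqref{eq:bc}, since this only adds constants to $f$ and $F$.

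Guliyev \cite{G05} characterized the spectral data, and pairs of spectra, when $q\in\mathscr L_2(0,\pi)$, $f$ is constant and
\begin{equation}\label{eq:linear}
 F(\lambda)=\frac{H\lambda-H_2}{H_1-\lambda},\qquad \rho:=HH_1-H_2,
\end{equation}
under the hypothesis $\rho>0$. This hypothesis makes $F$ a Herglotz function, that is, $\im F(\lambda)\ge0$ for $\im\lambda>0$. Rational Herglotz functions at one endpoint were studied by Binding, Browne and Watson \cite{BBW}. For rational Herglotz functions at both endpoints, Guliyev characterized the spectral data in \cite{G20,G19} and pairs of spectra in \cite{G2s,G19}. These are the closest predecessors of the present work.

Without the Herglotz hypothesis the problem is self-adjoint only in a Pontryagin space \cite{Rus}. Darboux transformations of such problems were studied in \cite{BBCW,CoB}. For general, even complex, polynomials, Freiling and Yurko \cite{FY} developed a reconstruction procedure in which the polynomials at one endpoint are given. Chitorkin and Bondarenko \cite{CB1,CB2} extended it to distributional potentials and proved local solvability, allowing multiple eigenvalues. To our knowledge, the existence results outside the Herglotz case are either local or assume that the main equation of the inverse problem is uniquely solvable for every $x$. Some condition beyond the asymptotics is needed, already for \eqref{eq:linear} with $\rho<0$ (Example~\ref{ex}).

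We find this condition for all real polynomials, unknown at both endpoints. It is the equality
\begin{equation}\label{eq:index}
 \nu(G_0)+\nu(G_\pi)=\kappa.
\end{equation}
Here $\nu$ counts the negative eigenvalues of a matrix. When the eigenvalues $\lambda_n$ are simple, $\kappa$ is the number of non-real conjugate pairs plus the number of real eigenvalues with negative norming constant $\gamma_n$, and
\[
 G_0=\Big(\sum_n\frac{\lambda_n^{i+j}}{\gamma_n}\Big),\qquad
 G_\pi=\Big(\sum_n\frac{\gamma_n\lambda_n^{i+j}}{\dot\chi(\lambda_n)^2}\Big),
\]
where $\chi$ is a normalized product with zeros $\lambda_n$. The sizes of these matrices are the degrees of $f$ and $F$, which can be read off the asymptotics. In the Herglotz case both sides of \eqref{eq:index} vanish. The coefficients are real throughout; complex potentials and polynomials are not treated.

Section~\ref{s2} defines the spectral data. In Section~\ref{s3} we prove that \eqref{eq:index} is necessary and set up a finite-dimensional main equation. Section~\ref{s4} shows that \eqref{eq:index} makes this equation uniquely solvable, and that the data determine the problem. The characterization (Theorem~\ref{thm:main}) is completed in Section~\ref{s5}. Sections~\ref{s6} and~\ref{s7} treat two spectra. In Section~\ref{s8} we show that the asymptotics, the symmetry about the real axis and Pontryagin's bound on non-real and multiple eigenvalues are the only restrictions on a single spectrum.

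\section{Preliminaries}\label{s2}

We write $s=\sqrt\lambda$ and $W(y,z)=yz^{[1]}-y^{[1]}z$. A dot denotes $d/d\lambda$, and $\{\zeta_n\}$ stands for various sequences in $l_2$. An analytic function is \emph{real} if it commutes with complex conjugation. The congruence $g_1\equiv g_2\pmod\chi$ means that $(g_1-g_2)/\chi$ is holomorphic.

Let $d_0=\max(\deg f_\up,\deg f_\dn)$. Extending the conventions of \cite{G20}, we define the index of $f$ and normalize the polynomials by
\begin{equation}\label{eq:norm}
\begin{array}{lll}
 \ind f=2d_0, & f_\dn=(-\lambda)^{d_0}+\dots, & \text{if }\deg f_\dn=d_0,\\
 \ind f=2d_0-1, & f_\up=-(-\lambda)^{d_0}+\dots, & \text{otherwise}.
\end{array}
\end{equation}
We treat $F$ in the same way, with degree $d_\pi$, and put
\[
 M=\ind f,\quad N=\ind F,\quad L=\frac{M+N}2,\qquad\text{so that}\quad
 d_0=\lceil M/2\rceil,\quad d_\pi=\lceil N/2\rceil .
\]
The B\'ezoutian of $f$ is
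\[
 B_f(\lambda,\mu)=\frac{f_\up(\lambda)f_\dn(\mu)-f_\dn(\lambda)f_\up(\mu)}{\lambda-\mu}
 =\sum_{i,j=0}^{d_0-1}b_{ij}\lambda^i\mu^j .
\]
We also write $B_f$ for the matrix $(b_{ij})$. Then $\nu(f):=\nu(B_f)$ is the number of negative squares of $f$ in the sense of Kre\u\i n and Langer \cite{KL}. If $\nu(f)=0$, then $f$ is Herglotz (we count $\infty$ as Herglotz), because $\im f(\lambda)/\im\lambda=B_f(\lambda,\bar\lambda)/|f_\dn(\lambda)|^2$.

Define solutions $\varphi$, $\psi$ of \eqref{eq:system} by
\[
 \varphi(0,\lambda)=f_\dn,\quad \varphi^{[1]}(0,\lambda)=-f_\up,\qquad
 \psi(\pi,\lambda)=F_\dn,\quad \psi^{[1]}(\pi,\lambda)=F_\up,
\]
and put $\chi=W(\varphi,\psi)$ and $\Phi=\psi/\chi$. The eigenvalues $\lambda_n=s_n^2$, $n\ge0$, are the zeros of the real entire function $\chi$, repeated according to multiplicity. The standard estimates for the cosine- and sine-type solutions (see \cite{SS} and \cite[Section~2.2]{G19}) give, for fixed $x$ and $|s|\to\infty$,
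\begin{equation}\label{eq:phi}
\begin{split}
 \varphi(x,\lambda)&=s^M\big(\cos(sx+M\pi/2)+o(e^{|\im s|x})\big),\\
 \varphi^{[1]}(x,\lambda)&=-s^{M+1}\big(\sin(sx+M\pi/2)+o(e^{|\im s|x})\big).
\end{split}
\end{equation}
The same formulas hold for $\psi$ and $-\psi^{[1]}$ with $M,x$ replaced by $N,\pi-x$. Hence
\begin{equation}\label{eq:chi}
 \chi(\lambda)=s^{2L+1}\big(\sin\pi(s+L)+o(e^{|\im s|\pi})\big).
\end{equation}
On the circles $C_n=\{|\lambda|=(n-L+1/2)^2\}$ with $n$ large we therefore have
\begin{equation}\label{eq:circles}
 \frac1\chi=O\Big(\frac{e^{-|\im s|\pi}}{|s|^{M+N+1}}\Big),\qquad
 \Phi=O\Big(\frac{e^{-|\im s|x}}{|s|^{M+1}}\Big),\qquad
 \Phi^{[1]}=O\Big(\frac{e^{-|\im s|x}}{|s|^{M}}\Big).
\end{equation}

By coprimality there are solutions $v_0$ and $v_\pi$, with real polynomial initial values at $0$ and $\pi$ respectively, such that $W(\varphi,v_0)=W(v_\pi,\psi)=1$. Then
\begin{equation}\label{eq:beta}
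 \psi=\beta\varphi+\chi v_0,\qquad \varphi=\beta_\pi\psi+\chi v_\pi,\qquad
 \beta\beta_\pi\equiv1\pmod\chi,
\end{equation}
with real entire $\beta$ and $\beta_\pi$, which are unique modulo $\chi$. For an eigenvalue $\tau$ of multiplicity $l_\tau$ let
\begin{equation}\label{eq:m}
 m_\tau(\lambda)=\sum_{j=1}^{l_\tau}\frac{c_{\tau,j}}{(\lambda-\tau)^j},\qquad
 c_{\tau,l_\tau}\ne0,\qquad m_{\bar\tau}(\bar\lambda)=\overline{m_\tau(\lambda)},
\end{equation}
be the principal part of $\beta/\chi$ at $\tau$. For other $\tau\in\mathbb C$ put $m_\tau=0$. Thus $m_\tau$ is the only principal part for which $\Phi-m_\tau\varphi$ and its quasi-derivative are holomorphic at $\tau$. We call $\{\lambda_n,m_\tau\}$ the \emph{spectral data}. At a simple eigenvalue
\[
 m_{\lambda_n}(\lambda)=\frac1{\gamma_n(\lambda-\lambda_n)},\qquad
 \gamma_n=\frac{\dot\chi(\lambda_n)}{\beta(\lambda_n)},
\]
and $\gamma_n$ is the norming constant of \cite{G05,G20,G19} (see \cite[Lemma~2.1]{G20}). At multiple eigenvalues the $c_{\tau,j}$ play the role of the weight numbers of \cite{CB2}.

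\begin{lem}\label{lem:rough}
The eigenvalues can be numbered so that
\begin{equation}\label{eq:rough}
 s_n=n-L+o(1),\qquad \gamma_n=\frac\pi2\,n^{2M}(1+o(1)).
\end{equation}
\end{lem}
\begin{proof}
The first formula follows from \eqref{eq:chi} and Rouch\'e's theorem, applied on $C_n$ and on small circles around $s=n-L$. Cauchy's formula and \eqref{eq:chi} give
\begin{equation}\label{eq:dchi}
 \dot\chi(\lambda)=(-1)^n\frac\pi2\,n^{2L}(1+o(1))\qquad\text{for }s=n-L+o(1).
\end{equation}
Comparing $(\psi,\psi^{[1]})$ with $(\varphi,\varphi^{[1]})$ at $x=0$ we find $\beta(\lambda_n)=(-1)^nn^{N-M}(1+o(1))$. The second formula follows.
\end{proof}

By a \emph{collection} we mean any sequence $\{\lambda_n\}_{n\ge0}$ of complex numbers, in which each $\tau$ occurs $l_\tau<\infty$ times, together with functions \eqref{eq:m}. Rearranging finitely many terms does not change it. If \eqref{eq:rough} holds, then by symmetry $\lambda_n$ is real and simple and $\gamma_n>0$ for large $n$. Given integers $M,N\ge-1$ and $\theta\in\{0,1\}$, we call a collection
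\begin{itemize}
\item \emph{regular} if \eqref{eq:rough} holds and the $\lambda_n$ are the zeros of an entire function $\chi$ satisfying \eqref{eq:chi} (such a $\chi$ is unique by Liouville's theorem, and hence real);
\item \emph{$\theta$-admissible} if, for some real $\omega$,
\begin{align}
 s_n&=n-L+\frac{\omega}{\pi n}+\frac{\zeta_n}{n^\theta},\label{eq:as1}\\
 \gamma_n&=\frac\pi2(n-L)^{2M}\Big(1+\frac{\zeta_n}{n^\theta}\Big);\label{eq:as2}
\end{align}
\item \emph{positive} if all $\lambda_n$ are real and simple and all $\gamma_n>0$.
\end{itemize}
The indices $M$, $N$ are determined by the collection. The one inverse spectral result that we take as known is the following.

\begin{thm}[{Guliyev \cite[Theorems~4.2 and~4.7]{G20}, \cite[Theorem~4.1 and Section~5.1]{G19}}]\label{thm:G}
A collection is the spectral data of a problem of class $\theta$ with Herglotz $f$, $F$ of indices $M$, $N$ if and only if it is positive and $\theta$-admissible with these indices.
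\end{thm}

A collection $\{\wh\lambda_n,\wh m_\tau\}$ is a \emph{finite modification} of $\{\lambda_n,m_\tau\}$ if $\wh\lambda_n=\lambda_n$ and $\wh\gamma_n=\gamma_n$ for all $n\ge n_0$. Finite modifications preserve regularity, with
\begin{equation}\label{eq:chihat}
 \wh\chi(\lambda)=\chi(\lambda)\prod_{n<n_0}\frac{\lambda-\wh\lambda_n}{\lambda-\lambda_n}.
\end{equation}
Every admissible collection is a finite modification of a positive one, so it is regular by Theorem~\ref{thm:G}. Hadamard's theorem and \eqref{eq:chi} for $\lambda\to-\infty$ then give
\begin{equation}\label{eq:product}
 \chi(\lambda)=-c_L\prod_{0\le n\le L}(\lambda_n-\lambda)\prod_{n>L}\frac{\lambda_n-\lambda}{(n-L)^2},
\end{equation}
where $c_L=\pi$ for integer $L$ and $c_L=1$ otherwise.

To a regular collection we attach the functionals
\[
 \R_0[g]=\sum_\tau\Res_{\lambda=\tau}m_\tau g,\qquad
 \R_\pi[g]=\sum_\tau\Res_{\lambda=\tau}\frac{g}{\chi^2m_\tau},
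\]
where $\tau$ runs over the distinct $\lambda_n$, and the real Hankel matrices
\[
 G_0=\big(\R_0[\lambda^{i+j}]\big)_{i,j=0}^{d_0-1},\qquad
 G_\pi=\big(\R_\pi[\lambda^{i+j}]\big)_{i,j=0}^{d_\pi-1}.
\]
The terms of these series are $O(n^{-2})$ by \eqref{eq:rough} and \eqref{eq:dchi}. For an empty matrix $\nu=0$. Finally, we put
\begin{equation}\label{eq:kappa}
\begin{split}
 \kappa_*&=\sum_{\im\tau>0}l_\tau+\sum_{\tau\in\mathbb R}\lfloor l_\tau/2\rfloor,\\
 \kappa&=\kappa_*+\#\{\tau\in\mathbb R:\ l_\tau\text{ is odd},\ c_{\tau,l_\tau}<0\}.
\end{split}
\end{equation}

To interpret $\kappa$, let $X$ be the real vector space of families $u=(u_\tau)$, where $u_\tau$ is a holomorphic germ at $\tau$ taken modulo $\chi$, $u_{\bar\tau}(\bar\lambda)=\overline{u_\tau(\lambda)}$, and the sum of $|u(\lambda_n)|^2/\gamma_n$ over large $n$ is finite. The form $[u,v]=\R_0[uv]$ on $X$ is real and non-degenerate. At a real $\tau$ its matrix in the basis $(\lambda-\tau)^j$ is anti-triangular, with $c_{\tau,l_\tau}$ on the anti-diagonal. At a non-real pair it is the real part of a non-degenerate complex bilinear form, and so has $l_\tau$ negative squares. Thus $\kappa$ is the largest dimension of a negative definite subspace of $X$, and this dimension is attained on finitely supported families.

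For $x\in[0,\pi]$ let $\E_x$ be the space of real entire functions with
\[
 g(\lambda)=O\big(|s|^{M-1}e^{|\im s|x}\big),\qquad |s|\to\infty .
\]
In particular $\E_0$ consists of the real polynomials of degree less than $d_0$.

\begin{lem}\label{lem:key}
Every regular collection satisfies $\nu(G_0)+\nu(G_\pi)\le\kappa$. Suppose that equality holds, and that $g\in\E_\pi$ satisfies $\R_0[g^2]=0$ and $\R_0[gp]=0$ for all $p\in\E_0$. Then $g=0$.
\end{lem}
\begin{proof}
By \eqref{eq:rough} and \eqref{eq:dchi}, each $g\in\E_\pi$ defines an element of $X$, and so does $p^\sharp=(p/(\chi m_\tau))_\tau$ for each real polynomial $p$ of degree less than $d_\pi$. Since $p=O(|s|^{N-1})$, we have $gp/\chi=O(|\lambda|^{-3/2})$ on the circles $C_n$. Therefore
\begin{equation}\label{eq:orth}
 [g,p^\sharp]=\sum_\tau\Res_{\lambda=\tau}\frac{gp}{\chi}=0 .
\end{equation}
The matrices $G_0$ and $G_\pi$ are the Gram matrices of the elements $\lambda^i$ and $(\lambda^j)^\sharp$. So the spans of these elements contain negative definite subspaces of dimensions $\nu(G_0)$ and $\nu(G_\pi)$. By \eqref{eq:orth} the two subspaces are orthogonal. Their sum $V$ is therefore direct and negative definite, which proves the inequality.

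Suppose that $\dim V=\kappa$. Then $X=V\oplus V^\perp$, and the form is non-negative on $V^\perp$ because $V$ is maximal. By the Cauchy--Schwarz inequality, a vector $u\in V^\perp$ with $[u,u]=0$ is orthogonal to $V^\perp$, hence to $X$, and so is zero. By the hypotheses and \eqref{eq:orth}, $g$ is such a vector. Thus $g/\chi$ is entire. It is $O(|s|^{-N-2})$ on the circles $C_n$, so it vanishes.
\end{proof}

\section{Main equation}\label{s3}

For a problem $\PP(\sigma,f,F)$ put
\begin{equation}\label{eq:D}
 D(x,\lambda,\mu)=\frac{W(\varphi(x,\lambda),\varphi(x,\mu))}{\lambda-\mu}
 =B_f(\lambda,\mu)+\int_0^x\varphi(t,\lambda)\varphi(t,\mu)\,dt .
\end{equation}
As a function of $\lambda$, this kernel obeys the bound defining $\E_x$, locally uniformly in $\mu$.

\begin{lem}\label{lem:repr}
If $g\in\E_x$, then $\R_0[gD(x,\cdot,\mu)]=g(\mu)$, and the series converges locally uniformly in $\mu\in\mathbb C$.
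\end{lem}
\begin{proof}
The terms of the series are locally uniformly $O(n^{-2})$, so we may assume that $\mu$ is not an eigenvalue. By \eqref{eq:circles} the function
\[
 \lambda\mapsto g(\lambda)\frac{W(\Phi(x,\lambda),\varphi(x,\mu))}{\lambda-\mu}
\]
is $O(|\lambda|^{-3/2})$ on $C_n$, and hence its residues sum to zero. Those at the eigenvalues add up to $\R_0[gD(x,\cdot,\mu)]$. The one at $\mu$ equals $-g(\mu)$, since $W(\varphi,\Phi)=1$.
\end{proof}

For Herglotz $f$ and $F$, related identities between moments and boundary coefficients appear in \cite{Gid}. The right-hand side of \eqref{eq:parseval} below is the indefinite inner product underlying the linearization in \cite{Rus}.

\begin{thm}\label{thm:nec}
The spectral data of every problem $\PP(\sigma,f,F)$ satisfy
\[
 G_0=B_f^{-1},\qquad G_\pi=B_F^{-1},\qquad \kappa=\nu(f)+\nu(F).
\]
In particular, \eqref{eq:index} holds.
\end{thm}
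\begin{proof}
Lemma~\ref{lem:repr} with $x=0$ and $g=\lambda^i$, $i<d_0$, gives $G_0B_f=I$. The reflected problem $\PP(-\sigma(\pi-\cdot),F,f)$ has the same $\chi$, with $\beta$ replaced by $\beta_\pi$. By \eqref{eq:beta} its functional $\R_0$ is our $\R_\pi$. Hence $G_\pi B_F=I$. In view of Lemma~\ref{lem:key}, it remains to show that $\kappa\le\nu(f)+\nu(F)$.

Substitute $\varphi=\beta_\pi\psi+\chi v_\pi$ into the Wronskian in \eqref{eq:D} at $x=\pi$. We have $W(\psi(\pi,\lambda),\psi(\pi,\mu))=-(\lambda-\mu)B_F(\lambda,\mu)$, and $W(v_\pi(\pi,\lambda),\psi(\pi,\mu))-1$ is divisible by $\lambda-\mu$. Consequently
\begin{multline}\label{eq:Dpi}
 D(\pi,\lambda,\mu)+\beta_\pi(\lambda)\beta_\pi(\mu)B_F(\lambda,\mu)\\
 =\beta_\pi(\lambda)\frac{\chi(\lambda)-\chi(\mu)}{\lambda-\mu}
 +\chi(\lambda)E_1(\lambda,\mu)+\chi(\mu)E_2(\lambda,\mu)
\end{multline}
with entire $E_1$, $E_2$. Let $u\in X$ be finitely supported. Multiply \eqref{eq:Dpi} by $u(\lambda)u(\mu)$ and apply $\R_0$ in both variables. The last two terms give zero. Since $m_\tau\beta_\pi-1/\chi$ is holomorphic at $\tau$, applying $\R_0$ in the variable $\lambda$ gives
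\[
 \R_0\Big[u\beta_\pi\frac{\chi-\chi(\mu)}{\lambda-\mu}\Big]
 =\chi(\mu)\sum_\tau\Res_{\lambda=\tau}\frac{u_\tau(\lambda)}{\chi(\lambda)(\mu-\lambda)}
 \qquad(\chi(\mu)\ne0).
\]
This is $\chi$ times the sum of the principal parts of $u/\chi$, so it is congruent to $u$ modulo $\chi$ at every eigenvalue. Using the second expression in \eqref{eq:D}, we arrive at
\begin{equation}\label{eq:parseval}
 [u,u]=\int_0^\pi y(t)^2\,dt+\xi_0^TB_f\xi_0+\xi_\pi^TB_F\xi_\pi,
\end{equation}
where $y(t)=\R_0[u\varphi(t,\cdot)]$, $\xi_0=(\R_0[u\lambda^i])_{i<d_0}$ and $\xi_\pi=(\R_0[u\beta_\pi\lambda^j])_{j<d_\pi}$ are real. So the linear map $u\mapsto(\xi_0,\xi_\pi)$ takes a negative definite subspace of finitely supported families injectively to a negative definite subspace for $B_f\oplus B_F$. This gives the required inequality.
\end{proof}

From now until Lemma~\ref{lem:mod} we fix a problem $\PP(\sigma,f,F)$ and a finite modification $\{\wh\lambda_n,\wh m_\tau\}$ of its spectral data. Objects attached to the modification carry a hat. Let $Q$ be the monic denominator of the real rational function $\Delta=\sum_\tau(\wh m_\tau-m_\tau)$. For $g$ holomorphic near the zeros of $Q$ put
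\[
 \delta[g]=\sum_{Q(\tau)=0}\Res_{\mu=\tau}\Delta(\mu)g(\mu).
\]
Then $\wh\R_0=\R_0+\delta$, and $\delta[g]$ depends only on $g$ modulo $Q$. In what follows $\delta$ always acts in the variable $\mu$.

Let $\mathcal A$ be the finite-dimensional algebra of real entire functions modulo $Q$. For $u\in\mathcal A$ the function
\[
 (K_xu)(\lambda)=\delta[D(x,\lambda,\mu)u(\mu)]
\]
belongs to $\E_x$. Reducing it modulo $Q$, we also regard $K_x$ as an operator in $\mathcal A$. Our \emph{main equation} is
\begin{equation}\label{eq:main}
 (I+K_x)a(x)=\varphi(x,\cdot)\quad\text{in }\mathcal A .
\end{equation}
It is a finite-rank Gel'fand--Levitan equation \cite{GL}, written in the form used in the method of spectral mappings (cf.\ \cite{FY,CB2}).

\section{Uniqueness}\label{s4}

\begin{lem}\label{lem:solv}
If the modified collection satisfies \eqref{eq:index}, then $I+K_x$ is invertible in $\mathcal A$ for every $x\in[0,\pi]$.
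\end{lem}
\begin{proof}
Let $(I+K_x)u=0$ in $\mathcal A$, and put $g=-K_xu\in\E_x$. Then $g\equiv u\pmod Q$, so $g=-K_xg$ as entire functions. For any $g_1\in\E_x$, Lemma~\ref{lem:repr} gives
\[
 \R_0[g_1g]=-\delta\big[g(\mu)\,\R_0[g_1D(x,\cdot,\mu)]\big]=-\delta[g_1g].
\]
The interchange of $\R_0$ and $\delta$ is justified by locally uniform convergence. Thus $\wh\R_0[g_1g]=0$. We may take $g_1=g$ or $g_1\in\E_0$, so Lemma~\ref{lem:key}, applied to the modified collection, yields $g=0$. Hence $u=0$.
\end{proof}

\begin{thm}\label{thm:uniq}
Two problems $\PP(\sigma,f,F)$ and $\PP(\wt\sigma,\wt f,\wt F)$ with the same spectral data coincide.
\end{thm}
\begin{proof}
The indices agree by Lemma~\ref{lem:rough}. Put
\[
 P_1=\varphi\wt\Phi^{[1]}-\Phi\wt\varphi^{[1]},\qquad P_2=\Phi\wt\varphi-\varphi\wt\Phi,
\]
each quasi-derivative being taken with respect to its own potential. Then $\varphi=P_1\wt\varphi+P_2\wt\varphi^{[1]}$. The functions $P_1$, $P_2$ are unchanged when $\Phi$, $\wt\Phi$ are replaced by $\Phi-m_\tau\varphi$, $\wt\Phi-m_\tau\wt\varphi$, so they are entire in $\lambda$. By \eqref{eq:phi} and \eqref{eq:circles}, $P_1=O(1)$ and $P_2=O(1/s)$ on the circles $C_n$. Hence $P_2=0$ and $P_1$ does not depend on $\lambda$. Letting $\lambda\to-\infty$ in \eqref{eq:phi}, we get $P_1=1$ for $x>0$.

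Thus $\varphi=\wt\varphi$, and the equation shows that $\sigma-\wt\sigma$ is constant. By our identification we may take this constant to be zero, and then $f=\wt f$. Finally, the polynomial $F_\up\wt F_\dn-F_\dn\wt F_\up$ vanishes at every eigenvalue, so $F=\wt F$.
\end{proof}

\section{Reconstruction by spectral data}\label{s5}

\begin{lem}\label{lem:mod}
If a finite modification of the spectral data of $\PP(\sigma,f,F)$ satisfies \eqref{eq:index}, then it is the spectral data of a problem $\PP(\wh\sigma,\wh f,\wh F)$ with the same indices and with $\wh\sigma-\sigma\in\mathscr W_2^1(0,\pi)$.
\end{lem}
\begin{proof}
\emph{The equation.} Write $K=K_x$. By Lemma~\ref{lem:solv} we can define absolutely continuous functions of $x\in[0,\pi]$ by
\[
 a=(I+K)^{-1}\varphi,\quad b=(I+K)^{-1}\varphi^{[1]},\quad
 h=\delta[\varphi a],\quad k=\delta[\varphi^{[1]}a]=\delta[\varphi b].
\]
The last equality holds because $\delta[uKv]=\delta[vKu]$. Let $\Lambda$ be multiplication by the independent variable in $\mathcal A$. The two expressions in \eqref{eq:D} give
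\[
 (\Lambda K-K\Lambda)u=\delta[\varphi^{[1]}u]\,\varphi-\delta[\varphi u]\,\varphi^{[1]},\qquad
 K'u=\delta[\varphi u]\,\varphi .
\]
The first of these identities, with $u=a$, yields $(I+K)^{-1}\Lambda\varphi=\Lambda a+ka-hb$. Differentiating the definitions of $a$, $b$, $h$ and using \eqref{eq:system}, we find
\[
 a'=b+(\sigma-h)a,\qquad b'=(h-\sigma)b-(\sigma^2+2k+\Lambda)a,\qquad h'=2k+2\sigma h-h^2 .
\]
In particular the real function $h$ lies in $\mathscr W_2^1(0,\pi)$. With
\begin{equation}\label{eq:sigmahat}
 \wh\sigma=\sigma-2h,\qquad a_1=b+ha
\end{equation}
these relations become
\begin{equation}\label{eq:a}
 a'=a_1+\wh\sigma a,\qquad a_1'=-\wh\sigma a_1-(\wh\sigma^2+\Lambda)a .
\end{equation}

Let $y$ solve \eqref{eq:system} with $Q(\lambda)\ne0$. Put $w(\mu)=W(y,\varphi(x,\mu))/(\lambda-\mu)$, so that $w'=y\varphi(x,\mu)$, and define
\begin{equation}\label{eq:yhat}
 \wh y=y-\delta[aw],\qquad \wh y_1=y^{[1]}+hy-\delta[a_1w].
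\end{equation}
From \eqref{eq:a} we obtain $\wh y\,'=\wh y_1+\wh\sigma\wh y$ and
\[
 \wh y_1'+\wh\sigma\wh y_1+(\wh\sigma^2+\lambda)\wh y
 =(2k+h^2)y-hy^{[1]}-\delta[a_1\varphi]\,y-\delta[(\lambda-\mu)aw].
\]
The right-hand side vanishes, because $\delta[a_1\varphi]=k+h^2$ and $\delta[(\lambda-\mu)aw]=ky-hy^{[1]}$. So $\wh y$ solves \eqref{eq:system} with $\wh\sigma$ in place of $\sigma$, and $\wh y_1$ is its quasi-derivative. Formulas \eqref{eq:yhat} have the form
\begin{equation}\label{eq:T}
 \begin{pmatrix}\wh y\\ \wh y_1\end{pmatrix}=T(x,\lambda)\begin{pmatrix}y\\ y^{[1]}\end{pmatrix},\qquad
 T(x,\lambda)=\begin{pmatrix}1&0\\h&1\end{pmatrix}+O\Big(\frac1\lambda\Big),
\end{equation}
where $T$ is real and rational in $\lambda$.

\emph{The poles.} Apply \eqref{eq:yhat} to $\varphi$ and $\Phi$. The functions $\wh\varphi=\varphi-Ka$ and $\wh\varphi_1=\varphi^{[1]}+h\varphi-Ka_1$ are entire in $\lambda$, and they represent $a$ and $a_1$ in $\mathcal A$. Fix $\tau\in\mathbb C$. The solution $v=\Phi-m_\tau\varphi$ is holomorphic at $\tau$, and
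\[
 \wh\Phi-m_\tau\wh\varphi
 =v-\delta\Big[\wh\varphi(x,\mu)\frac{W(v(x,\lambda),\varphi(x,\mu))}{\lambda-\mu}\Big].
\]
The residues at points $\mu\ne\tau$ are holomorphic at $\lambda=\tau$. Since $W(v,\varphi)=-1$, the expression in brackets differs from $-\wh\varphi(x,\lambda)/(\lambda-\mu)$ by a function of $(\lambda,\mu)$ holomorphic near $(\tau,\tau)$. Moreover,
\[
 \Res_{\mu=\tau}\frac{\Delta(\mu)}{\lambda-\mu}=\wh m_\tau(\lambda)-m_\tau(\lambda).
\]
The same computation applies to the second formula in \eqref{eq:yhat}. We conclude that
\begin{equation}\label{eq:poles}
 \wh\Phi-\wh m_\tau\wh\varphi\quad\text{and}\quad\wh\Phi_1-\wh m_\tau\wh\varphi_1\quad\text{are holomorphic at }\tau .
\end{equation}
It follows that the rational function $\det T=\wh\varphi\,\wh\Phi_1-\wh\varphi_1\wh\Phi$ is entire. By \eqref{eq:T} it equals $1$. Together with \eqref{eq:poles} this shows that $\wh\varphi$ and $\wh\varphi_1$ have no common zero.

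\emph{The boundary conditions.} By \eqref{eq:poles}, $\wh\psi=\wh\chi\wh\Phi$ and $\wh\psi_1=\wh\chi\wh\Phi_1$ are entire in $\lambda$. The Wronskian of $\wh\varphi$ and $\wh\psi$ is $\wh\chi$. At a zero $\tau$ of $\wh\chi$ we have $(\wh\psi,\wh\psi_1)=(\wh\chi\wh m_\tau)(\tau)\,(\wh\varphi,\wh\varphi_1)\ne0$. So $\wh\psi$ and $\wh\psi_1$ have no common zero either. The values of $(\wh\varphi,\wh\varphi_1)$ at $x=0$ and of $(\wh\psi,\wh\psi_1)$ at $x=\pi$ are
\begin{equation}\label{eq:fhat}
 \begin{pmatrix}\wh f_\dn\\-\wh f_\up\end{pmatrix}:=T(0,\lambda)\begin{pmatrix}f_\dn\\-f_\up\end{pmatrix},\qquad
 \begin{pmatrix}\wh F_\dn\\ \wh F_\up\end{pmatrix}:=\frac{\wh\chi}{\chi}\,T(\pi,\lambda)\begin{pmatrix}F_\dn\\F_\up\end{pmatrix}.
\end{equation}
Being entire, rational and without common zeros, they are pairs of coprime real polynomials. By \eqref{eq:T} and \eqref{eq:chihat} they are normalized as in \eqref{eq:norm}, with indices $M$ and $N$. The problem $\PP(\wh\sigma,\wh f,\wh F)$ has characteristic function $\wh\chi$, and by \eqref{eq:poles} its principal parts are the $\wh m_\tau$.
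\end{proof}

Now let a $\theta$-admissible collection satisfy \eqref{eq:index}. It is a finite modification of a positive $\theta$-admissible collection, which belongs to a problem of class $\theta$ by Theorem~\ref{thm:G}. Lemma~\ref{lem:mod} produces a problem of class $\theta$ with the given data.

Conversely, take any problem of class $\theta$. Its data satisfy \eqref{eq:index} by Theorem~\ref{thm:nec}. By Lemma~\ref{lem:rough} they have a positive finite modification. For this modification $\kappa=0$, so \eqref{eq:index} holds by Lemma~\ref{lem:key}. By Lemma~\ref{lem:mod} it belongs to a problem of class $\theta$ with the same indices. The boundary functions of that problem are Herglotz by Theorem~\ref{thm:nec}. Theorem~\ref{thm:G} now gives \eqref{eq:as1} and \eqref{eq:as2} for the modification, and hence for the original data.

Together with Theorem~\ref{thm:uniq}, this establishes our main result.

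\begin{thm}\label{thm:main}
Let $M,N\ge-1$ be integers and $\theta\in\{0,1\}$. A collection $\{\lambda_n,m_\tau\}$ is the spectral data of a problem \eqref{eq:SL}--\eqref{eq:bc} of class $\theta$ with $\ind f=M$ and $\ind F=N$ if and only if it satisfies \eqref{eq:as1}, \eqref{eq:as2} and
\[
 \nu(G_0)+\nu(G_\pi)=\kappa .
\]
The problem is unique, and $\nu(f)=\nu(G_0)$, $\nu(F)=\nu(G_\pi)$.
\end{thm}

The coefficients are obtained from those of any Herglotz problem with the same data for large $n$ by solving the finite system \eqref{eq:main} and applying \eqref{eq:sigmahat} and \eqref{eq:fhat}.

The setting of \cite{G05} is $M=0$, $N=2$, $\theta=1$. There $B_F=(\rho)$, and we obtain the case left out of that paper.

\begin{cor}
A collection is the spectral data of a problem with $q\in\mathscr L_2(0,\pi)$, constant $f$, and $F$ of the form \eqref{eq:linear} with $\rho<0$ if and only if
\[
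 s_n=n-1+\frac\omega{\pi n}+\frac{\zeta_n}n,\qquad \gamma_n=\frac\pi2+\frac{\zeta_n}n,\qquad
 \kappa=1,\qquad \R_\pi[1]<0 .
\]
In this case $1/\rho=\R_\pi[1]$, which equals $\sum_n\gamma_n/\dot\chi(\lambda_n)^2$ when the eigenvalues are simple.
\end{cor}

\begin{exmp}\label{ex}
Let one norming constant vary in the example of \cite{G05}:
\[
 \lambda_0=0,\quad\gamma_0=\pi;\qquad \lambda_1=\tfrac14,\quad\gamma_1=\gamma\in\mathbb R\setminus\{0\};\qquad
 \lambda_n=(n-1)^2,\quad\gamma_n=\tfrac\pi2\quad(n\ge2).
\]
Then $\chi(\lambda)=-(\lambda-\frac14)s\sin\pi s$ and
\[
 \R_\pi[1]=4\gamma+\frac1\pi\sum_{j\in\mathbb Z}\frac1{(j^2-1/4)^2}=4\gamma+2\pi .
\]
So a problem with these data exists exactly when $\gamma>0$ or $\gamma<-\pi/2$, and then $\rho=1/(4\gamma+2\pi)$. (For $\gamma=\pi/2$ this gives $\rho=1/(4\pi)$; the value of $H_2$ printed in \cite{G05} is off by a factor of $2$.) As a check, the Gel'fand--Levitan kernel for these data is
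\[
 -\frac{2\cos(x/2)\cos(t/2)}{2\gamma+x+\sin x},
\]
and its denominator has a zero in $[0,\pi]$ precisely for the excluded values of $\gamma$.
\end{exmp}

\section{On two problems with a common boundary condition}\label{s6}

Let $f\ne\infty$ and $c\in\mathbb R\setminus\{0\}$. We compare the problems $\PP(\sigma,f,F)$ and $\PP(\sigma,f-c,F)$ of class $\theta$, with eigenvalues $\lambda_n$, $\mu_n$ and characteristic functions $\chi$, $\wt\chi$. The reduction to spectral data in this section and the next, including the use of the polynomial $p$, follows \cite{G2s}, where the Herglotz case is treated.

From $\chi=f_\dn\psi^{[1]}(0,\cdot)+f_\up\psi(0,\cdot)$ and \eqref{eq:beta} we get
\begin{equation}\label{eq:two}
 \chi-\wt\chi=cf_\dn\,\psi(0,\cdot),\qquad \wt\chi\equiv-c\beta f_\dn^2\pmod\chi .
\end{equation}
As in \cite{G2s}, we assume that the two spectra are disjoint. By \eqref{eq:two} this means that $f_\dn(\lambda_n)\ne0$ for all $n$, which is automatic for constant $f$.

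Write $f_\dn=c_0p$ with $p$ monic, and put $\eta=cc_0^2$ and $r=M-2\deg p$. Then $r\in\{0,1,3,5,\dots\}$; values $r\ge3$ do not occur in the Herglotz case. By \eqref{eq:two}, $p$ divides $\chi-\wt\chi$ and
\begin{equation}\label{eq:mtwo}
 m_\tau=\text{the principal part of }-\frac{\wt\chi}{\eta p^2\chi}\text{ at }\tau,\qquad\chi(\tau)=0 .
\end{equation}
Also $1-\wt\chi/\chi=cf_\dn\Phi(0,\cdot)=O(|s|^{-r-1})$ on the negative half-axis, whence
\begin{equation}\label{eq:trace}
 \wt\chi(\lambda)/\chi(\lambda)=1+o\big(|\lambda|^{-\lfloor r/2\rfloor}\big),\qquad\lambda\to-\infty .
\end{equation}
For large $n$, formulas \eqref{eq:mtwo} and \eqref{eq:product} give
\begin{equation}\label{eq:Pi}
 \frac1{\gamma_n}=\frac{(\mu_n-\lambda_n)\Pi_n}{\eta\,p(\lambda_n)^2},\qquad
 \Pi_n=\prod_{j\ne n}\Big(1+\frac{\mu_j-\lambda_j}{\lambda_j-\lambda_n}\Big).
\end{equation}

\begin{lem}\label{lem:Pi}
If two sequences $\{\lambda_n\}$, $\{\mu_n\}$ have asymptotics of the form \eqref{eq:as1} with the same $L$, and $\mu_n-\lambda_n=O(1)$, then $\Pi_n=1+\zeta_n/n^\theta$.
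\end{lem}
\begin{proof}
For large $n$ and $j\ne n$ we have $|\lambda_j-\lambda_n|\ge C|j-n|(j+n)$ with $C>0$. Hence
\[
 \log\Pi_n=\sum_{j\ne n}\frac{\mu_j-\lambda_j}{\lambda_j-\lambda_n}+O(n^{-2})=O\Big(\frac{\log n}n\Big),
\]
which settles the case $\theta=0$. If $\theta=1$, then $\lambda_j=(j-L)^2+O(1)$ and $\mu_j-\lambda_j=C_1+\xi_j$ with $\{\xi_j\}\in l_2$. Up to $O(n^{-2})$ the sum equals
\[
 \frac1{2(n-L)}\sum_{j\ne n}(C_1+\xi_j)\Big(\frac1{j-n}-\frac1{j+n-2L}\Big).
\]
The part of the last sum containing $C_1$ telescopes to $O(1/n)$. The part containing $\xi_j$ is an $l_2$ sequence by Hilbert's inequalities.
\end{proof}

For our two problems, the mean value theorem gives $\Pi_n=\dot{\wt\chi}(t_n)/\dot\chi(\lambda_n)$ with $t_n$ between $\lambda_n$ and $\mu_n$. So $\Pi_n\to1$ by \eqref{eq:dchi}, and \eqref{eq:Pi} shows that $\mu_n-\lambda_n=O(1)$. Lemma~\ref{lem:Pi}, \eqref{eq:Pi} and \eqref{eq:as2} then yield
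\begin{equation}\label{eq:diff}
 \mu_n-\lambda_n=\frac{2\eta}{\pi}(n-L)^{-2r}\Big(1+\frac{\zeta_n}{n^\theta}\Big).
\end{equation}

\section{Reconstruction by two spectra}\label{s7}

Let $\{\lambda_n\}$ and $\{\mu_n\}$ be disjoint sequences, each symmetric about the real axis with multiplicities counted. Consider the following conditions, all of which are necessary by Theorem~\ref{thm:main} and Section~\ref{s6}.
\begin{enumerate}[(i)]
\item Formulas \eqref{eq:as1} and \eqref{eq:diff} hold for some $L\in\frac12\mathbb Z$ with $L\ge-\frac12$, real $\eta\ne0$, and $r\in\{0,1,3,5,\dots\}$.
\item The products $\chi$, $\wt\chi$ formed from the two sequences by \eqref{eq:product} satisfy \eqref{eq:trace}. (For $r\le1$ this follows from (i).)
\item There is a real monic polynomial $p$ dividing $\chi-\wt\chi$, with $M:=2\deg p+r\le2L+1$, such that the collection \eqref{eq:mtwo}, with indices $M$ and $N=2L-M$, satisfies \eqref{eq:index}.
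\end{enumerate}
In (iii) we have $p(\lambda_n)\ne0$, since the sequences are disjoint. The collection \eqref{eq:mtwo} is $\theta$-admissible by \eqref{eq:Pi} and Lemma~\ref{lem:Pi}.

Assume (i)--(iii). Theorem~\ref{thm:main} gives a problem $\PP(\sigma,f,F)$ with the data \eqref{eq:mtwo}, and $f\ne\infty$ because $M\ge0$. We claim that $f_\dn$ is proportional to $p$. Put $J=\lfloor M/2\rfloor=\deg p+\lfloor r/2\rfloor$.

Both $\chi$ and $\wt\chi$ satisfy \eqref{eq:chi}, since each sequence can be completed to an admissible collection. So the function $w=(\chi-\wt\chi)/(\eta p\chi)$ tends to zero on the circles $C_n$. Its principal parts are those of $pm_\tau$. By Cauchy's formula, with $\R_0$ acting in $\mu$,
\[
 w(\lambda)=\R_0\Big[\frac{p(\mu)}{\lambda-\mu}\Big]
 =\sum_{j<J}\frac{\R_0[p\mu^j]}{\lambda^{j+1}}+o(|\lambda|^{-J}),\qquad\lambda\to-\infty .
\]
The last step uses dominated convergence and $p(\lambda_n)\lambda_n^{J-1}/\gamma_n=O(n^{-2})$. Condition (ii) says that $w=o(|\lambda|^{-J})$. Therefore
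\begin{equation}\label{eq:p}
 \R_0[p\lambda^j]=0,\qquad 0\le j<J .
\end{equation}
The polynomial $f_\dn$ satisfies the same equations, because $\R_0[f_\dn\lambda^j]$ is the sum of the residues of $\lambda^j\Phi(0,\lambda)$, which is $O(|\lambda|^{-3/2})$ on $C_n$. Both polynomials have degree at most $J$. The $J\times(J+1)$ matrix of the system \eqref{eq:p} contains $G_0$ if $M$ is even, and consists of $J$ rows of $G_0$ if $M$ is odd. Since $G_0$ is invertible by Theorem~\ref{thm:nec}, this matrix has rank $J$. Thus $f_\dn=c_0p$ with real $c_0\ne0$.

Put $c=\eta/c_0^2$, and let $\chi_1$ be the characteristic function of $\PP(\sigma,f-c,F)$. By \eqref{eq:two} and \eqref{eq:mtwo},
\[
 \chi_1\equiv-\eta\beta p^2\equiv\wt\chi\pmod\chi .
\]
The entire function $(\chi_1-\wt\chi)/\chi$ tends to zero on the circles $C_n$, so $\chi_1=\wt\chi$. Finally, the sequences determine $L$, $r$ and $\eta$. Hence $p$ determines the first problem, by Theorem~\ref{thm:uniq}, and then also $c$. We have obtained the following result.

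\begin{thm}\label{thm:two}
Two disjoint sequences, each symmetric about the real axis, are the spectra of a pair of problems $\PP(\sigma,f,F)$, $\PP(\sigma,f-c,F)$ of class $\theta$ if and only if they satisfy {\rm(i)--(iii)}. Such pairs are in one-to-one correspondence with the polynomials $p$ in {\rm(iii)}.
\end{thm}

\begin{rem}
Constant $f$, as in \cite{G05}, corresponds to $r=0$ and $p=1$. The pair is then unique, and the only condition besides the asymptotics is $\nu(G_\pi)=\kappa$. For real interlacing sequences the collection \eqref{eq:mtwo} is positive, so \eqref{eq:index} holds for every real divisor $p$ of permitted degree. This is the situation of \cite{G05,G2s}.
\end{rem}

\section{On problems with a prescribed spectrum}\label{s8}

By Theorem~\ref{thm:nec} and \eqref{eq:kappa}, every spectrum satisfies $\kappa_*\le\nu(f)+\nu(F)$. This is Pontryagin's classical bound \cite{Pon}. We now show that it is the only restriction on the non-real and multiple eigenvalues.

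Let $\{\lambda_n\}$ be symmetric about the real axis and satisfy \eqref{eq:as1}. Let $\kappa_0$, $\kappa_\pi$ be integers with $0\le\kappa_0\le d_0$, $0\le\kappa_\pi\le d_\pi$ and $\kappa_*\le\kappa_0+\kappa_\pi$. We shall choose the $m_\tau$ so that Theorem~\ref{thm:main} applies.

The monic polynomial formed from all non-real and all multiple $\lambda_n$ can be written as $UY$. Here $U$ is a product of $\kappa_*$ quadratic factors $(\lambda-\tau)(\lambda-\bar\tau)$, with real $\tau$ allowed, and $Y$ has a simple zero at each real $\tau$ with odd $l_\tau\ge3$. Let $S$ be a monic polynomial whose zeros are $\kappa_0+\kappa_\pi-\kappa_*$ of the simple real $\lambda_n$. Distribute the quadratic factors of $U$ and the linear factors of $S$ so that
\[
 U=U_0U_\pi,\qquad S=S_0S_\pi,\qquad \tfrac12\deg U_i+\deg S_i=\kappa_i\quad(i=0,\pi).
\]
Split $Y=Y_0Y_\pi$ so that $U_i$ vanishes at the zeros of $Y_i$. Put $P_i=U_iY_iS_i$ and $P=P_0P_\pi$, and write the product \eqref{eq:product} as $\chi=PZ$. Then $Z\ne0$ at the zeros of $P$.

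\begin{lem}\label{lem:w}
For $i=0,\pi$ there is a real polynomial $w_i$, coprime to $P$, with the following property. The form $\langle u,v\rangle_i=\sum\Res w_iuv/P_i$ on real polynomials of degree less than $\deg P_i$ is non-degenerate, has exactly $\kappa_i$ negative squares, and is negative definite on polynomials of degree less than $\kappa_i$.
\end{lem}
\begin{proof}
Every linear functional on $\mathbb R[\lambda]/(U_i)$ has the form $u\mapsto\sum\Res wu/U_i$ with a real polynomial $w$. Since $S_i$ is invertible modulo $U_i$, we can choose $w$ so that this functional takes $S_i^2u$ to $-\int_0^1u\,d\lambda$ whenever $\deg u<\deg U_i$. Among polynomials of degree less than $\kappa_i$, the form $\sum\Res wu^2/U_i$ is then negative definite on those divisible by $S_i$. Subtracting $A\sum_{S_i(\tau)=0}u(\tau)^2$ with $A>0$ large makes it negative definite on all of them. The resulting form is $\sum\Res w^\circ u^2/P_i$, where
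\[
 \frac{w^\circ}{P_i}=\frac w{U_i}-A\sum_{S_i(\tau)=0}\frac1{\lambda-\tau}.
\]
Note that $w^\circ$ vanishes at the zeros of $Y_i$.

Choose a real polynomial $z$, coprime to $P$, such that the leading Laurent coefficients of $z/P_i$ at the zeros of $Y_i$ are positive. Put $w_i=w^\circ+\varepsilon z$ with $\varepsilon>0$ small. Then $w_i$ is coprime to $P$, so the form is non-degenerate, and negative definiteness in degrees below $\kappa_i$ persists. The leading coefficients of $w_i/P_i$ are positive at the zeros of $Y_i$ and negative at those of $S_i$. The count \eqref{eq:kappa} gives $\frac12\deg U_i+\deg S_i=\kappa_i$ negative squares.
\end{proof}

Let $e$ be the real polynomial of degree less than $\deg P$ with $ew_0w_\pi Z^2\equiv1\pmod P$. For large $t>0$ there is a factorization into real monic polynomials
\[
 P+t^{-2}e=P_{0,t}P_{\pi,t},\qquad P_{i,t}\to P_i\quad(t\to\infty).
\]
To see this, consider the zeros of $P+t^{-2}e$ near each zero of $P$. Near a non-real pair they can be shared between the two factors symmetrically. A real zero of $P$ has even multiplicity, possibly zero, in at least one of $P_0$, $P_\pi$. The zeros near it form a real polynomial, and a real polynomial has a real factor of any even degree not exceeding its own.

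At the zeros of $P$ let $m_\tau$ be the principal part of $tw_0P_{\pi,t}/P$. By the choice of $e$,
\[
 \chi m_\tau\equiv tw_0P_{\pi,t}Z,\qquad
 (tw_0P_{\pi,t}Z)(tw_\pi P_{0,t}Z)\equiv1\pmod P .
\]
So $m_\tau$ has a pole of the full order $l_\tau$, and $1/(\chi^2m_\tau)$ has the same principal part as $tw_\pi P_{0,t}/P$. At the remaining $\lambda_n$ fix positive $\gamma_n$, independent of $t$, that satisfy \eqref{eq:as2}. We obtain a $\theta$-admissible collection.

As $t\to\infty$, the upper left $\kappa_i\times\kappa_i$ block of $G_i/t$ tends to the matrix $(\langle\lambda^j,\lambda^k\rangle_i)$, which is negative definite. Hence $\nu(G_i)\ge\kappa_i$ for large $t$.

To compute $\kappa$, consider the families in $X$ supported at the zeros of $P$. They form a space of dimension $\deg P$, which contains $\lambda^j$ for $j<\deg P_0$ and $\lambda^k/(\chi m_\tau)$ for $k<\deg P_\pi$. The products between elements of the first and second kind are sums of residues of $\lambda^{j+k}/\chi$, and do not depend on $t$. So the Gram matrix of these $\deg P$ elements, divided by $t$, tends to the direct sum of the matrices of $\langle\cdot,\cdot\rangle_0$ and $\langle\cdot,\cdot\rangle_\pi$. By Lemma~\ref{lem:w}, for large $t$ the elements form a basis and $\kappa=\kappa_0+\kappa_\pi$.

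Lemma~\ref{lem:key} now forces $\nu(G_i)=\kappa_i$, and \eqref{eq:index} holds. Theorem~\ref{thm:main} gives our last result.

\begin{thm}\label{thm:one}
Let $M,N\ge-1$, $0\le\kappa_0\le\lceil M/2\rceil$ and $0\le\kappa_\pi\le\lceil N/2\rceil$ be integers. A sequence $\{\lambda_n\}$ is the spectrum, with multiplicities, of a problem of class $\theta$ with $\ind f=M$, $\ind F=N$, $\nu(f)=\kappa_0$ and $\nu(F)=\kappa_\pi$ if and only if it is symmetric about the real axis, satisfies \eqref{eq:as1}, and
\[
 \sum_{\im\tau>0}l_\tau+\sum_{\tau\in\mathbb R}\lfloor l_\tau/2\rfloor\le\kappa_0+\kappa_\pi .
\]
\end{thm}

\end{document}
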